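\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Rates for Radial Density in Apollonian Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, Cobeli and Zaharescu showed that the disks tangent to a circle of an Apollonian packing cover a proportion $3/\pi+o(1)$ of the concentric circle at distance $\eps$. How small is the error? We show that for every circle of every packing it is $O(\eps^{1-\Theta/2-\delta})$ and $\Omega_\pm(\eps^{3/4})$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$. The exponent $1-\Theta/2$ is optimal. Apart from finitely many configurations, the Riemann Hypothesis is equivalent to the rate $\eps^{3/4-\delta}$ for any one circle. We also find, unconditionally, an asymptotic formula for the largest error over arcs. For Soddy sphere packings the optimal exponent is determined by the Dedekind zeta function of $\Q(\sqrt{-3})$.
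\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The circles of an Apollonian Circle Packing (ACP) are counted by means of dynamics on a hyperbolic $3$-manifold of infinite volume~\cite{KO}. Those which touch one fixed circle are governed by the modular group. Sarnak~\cite{SarnakLetter} parametrized their bends by a binary quadratic form, and Rudnick and Zhang~\cite{RZ} studied the gaps between them. Athreya, Cobeli and Zaharescu~\cite{ACZ} proved that they have a universal \emph{radial density} $3/\pi$, and found the corresponding constant for Soddy Sphere Packings (SSPs).

Our subject is the question: \textit{at what rate is the radial density approached?} We know of no earlier rate for a general packing. For the bounding line of the Farey-Ford packing, \cite[\S2]{ACZ} gives the error $O(\sqrt\eps\,|\log\eps|)$ on a full period and $O(\eps^{1/2-\delta})$ on subintervals. It also records an observation of Kontorovich, modeled on work of Zagier~\cite{Zagier} and Sarnak~\cite{Sarnak}, which improves the first bound to $o(\sqrt\eps)$ and relates it to the Riemann Hypothesis. Lower bounds for that line are studied in~\cite{MS}. We determine the optimal exponent for general packings in both dimensions.

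\subsection{Apollonian Circle Packings}
Let $\p$ be an ACP, let $C_0$ be a circle of $\p$ of finite radius $r_0$, and let $\p_0$ be the union of the disks of $\p$ tangent to $C_0$. Let $C_\eps$ be the concentric circle of radius $r_0\pm\eps$, where the minus sign is used when $C_0$ encloses the packing. Write $\mu_\eps$ for the uniform probability measure on $C_\eps$. The main theorem of~\cite{ACZ} states that $\mu_\eps(\p_0)\to3/\pi$.

Throughout, $\eps\to0$, the number $\delta>0$ is arbitrarily small, and implied constants may depend on $\delta$ and on the configuration. Two pairs $(\p,C_0)$ are \emph{similar} if a Euclidean similarity carries one to the other. We write $\Theta_1$ and $\Theta_2$ for the suprema of the real parts of the zeros of $\zeta(s)$ and of $\zeta_{\Q(\sqrt{-3})}(s)$.

\subsection{Rates for Circle Packings}

\begin{Theorem}\label{thm:circle}
For every pair $(\p,C_0)$,
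\begin{equation*}
\mu_\eps(\p_0)-\frac3\pi=O\big(\eps^{1-\Theta_1/2-\delta}\big)
\qquad\text{and}\qquad
\mu_\eps(\p_0)-\frac3\pi=\Omega_\pm\big(\eps^{3/4}\big).
\end{equation*}
For each $\delta>0$, the error is $O(\eps^{1-\Theta_1/2+\delta})$ for at most finitely many similarity classes of pairs.
\end{Theorem}

\begin{corollary}\label{cor}
There is a finite set of similarity classes such that, for any one pair $(\p,C_0)$ outside it, the Riemann Hypothesis holds if and only if $\mu_\eps(\p_0)=3/\pi+O(\eps^{3/4-\delta})$ for all $\delta>0$. This applies to all but finitely many circles of each bounded packing.
\end{corollary}

No exceptions are needed if the Riemann Hypothesis is true. We cannot exclude them if it is false.

The recent preprint~\cite{QRH} proves that Dirichlet $L$-functions have no zeros in $\Re s>7/8$, so that $\Theta_1,\Theta_2\le7/8$ (see~\cite{Liu} for a slight refinement). With this input Theorem~\ref{thm:circle} gives, with no hypothesis,
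\begin{equation*}
\mu_\eps(\p_0)=\frac3\pi+O\big(\eps^{9/16-\delta}\big).
\end{equation*}
We use~\cite{QRH} only to obtain such numerical exponents.

On arcs the answer does not depend on the zeros. Let $\ell_\eps$ be the largest $\mu_\eps$-measure of a single disk of $\p_0$. If $k_0$ is the bend of $C_0$ and $k_1$ is the least bend of a circle tangent to it (an enclosing circle has negative bend), then $\ell_\eps\sim(\pi r_0)^{-1}\sqrt{2\eps/(k_0+k_1)}$.

\begin{Theorem}\label{thm:arcs}
For every pair $(\p,C_0)$, with $I$ running over all arcs of $C_\eps$,
\begin{equation*}
\sup_I\Big|\mu_\eps(\p_0\cap I)-\frac3\pi\,\mu_\eps(I)\Big|\sim\Big(1-\frac3\pi\Big)\ell_\eps .
\end{equation*}
\end{Theorem}

So the arc inside the disk of least bend is asymptotically the worst one. This is an analogue of Dress's theorem~\cite{Dress} that the Farey sequence of order $Q$ has discrepancy exactly $1/Q$.

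A second family of circles is considered in~\cite{ACZ}. Fix a point $w_0$ at which $C_0$ touches another circle of $\p$. Let $\tilde\mu_\eps$ be the uniform probability measure on the circle of radius $r_0\pm\eps$ obtained by dilating $C_0$ about $w_0$. Also let $L_1(\eps)$ be the proportion of $[0,1]+i\eps$ covered by the Ford disks.

\begin{Theorem}\label{thm:horo}
Both $\tilde\mu_\eps(\p_0)$ and $L_1(\eps)$ equal
\begin{equation*}
\frac3\pi+O\big(\eps^{1-\Theta_1/2-\delta}+\eps^{5/8-\delta}\big).
\end{equation*}
\end{Theorem}

The exponent $9/16$ therefore holds here too. Under the Riemann Hypothesis we reach only $5/8$, and not the exponent $3/4$ stated for $L_1$ in~\cite[\S2.3]{ACZ}. The contour shift indicated there leads to an integral that is not absolutely convergent, and we have not been able to justify it. For concentric circles we show that the corresponding integral does converge absolutely.

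We treat $L_1$ in \S\ref{sec:base}, prove Theorems~\ref{thm:circle} and~\ref{thm:horo} in \S\ref{sec:gen}, and prove Theorem~\ref{thm:arcs} in \S\ref{sec:arcs}.

\subsection{Soddy Sphere Packings}
Let $S_0$ be a sphere of finite radius in an SSP $\p$, and let $\p_0$ be the union of the balls tangent to it. Define $\nu_\eps$ and $\tilde\nu_\eps$ in the same way as $\mu_\eps$ and $\tilde\mu_\eps$. By~\cite{ACZ}, both $\nu_\eps(\p_0)$ and $\tilde\nu_\eps(\p_0)$ tend to $\sqrt3/(2V_T)$, where $V_T$ is the volume of the regular ideal tetrahedron.

\begin{Theorem}\label{thm:sphere}
For every pair $(\p,S_0)$,
\begin{equation*}
\nu_\eps(\p_0)-\frac{\sqrt3}{2V_T}=O\big(\eps^{2-\Theta_2-\delta}\big)
\qquad\text{and}\qquad
\nu_\eps(\p_0)-\frac{\sqrt3}{2V_T}=\Omega_\pm\big(\eps^{3/2}\big).
\end{equation*}
For each $\delta>0$, every SSP contains a sphere for which the error is not $O(\eps^{2-\Theta_2+\delta})$.
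\end{Theorem}

Thus the Riemann Hypothesis for $\Q(\sqrt{-3})$ is equivalent to the rate $\eps^{3/2-\delta}$ for all spheres of any one packing. Let $L_2(\eps)$ be the analogue of $L_1(\eps)$ for the SSP bounded by two parallel planes.

\begin{Theorem}\label{thm:horosphere}
Both $\tilde\nu_\eps(\p_0)$ and $L_2(\eps)$ equal
\begin{equation*}
\frac{\sqrt3}{2V_T}+O\big(\eps^{2-\Theta_2-\delta}+\eps^{7/6-\delta}\big).
\end{equation*}
For $L_2(\eps)$ the error is not $O(\eps^{5/4+\delta})$ for any $\delta>0$.
\end{Theorem}

With~\cite{QRH}, both theorems give the error $O(\eps^{9/8-\delta})$. The last assertion shows that the rate $\eps^{3/2-\delta}$ is false for a plane. The proofs are completed in \S\ref{sec:sphere}.

\section{The Base Packings}\label{sec:base}

We treat circles ($n=1$) and spheres ($n=2$) together.

\subsection{Ford Balls}
Let $K=\Q$ if $n=1$ and $K=\Q(\sqrt{-3})$ if $n=2$. Its ring of integers $\OO$ is a lattice in $\R^n$, which we identify with $\R$ or $\C$. The dual lattice is $\OO^*=\{\xi:\Re(\xi\OO)\subset\Z\}$. Sums over $(q)$ run over nonzero ideals, so $\zeta_K(s)=\sum_{(q)}|q|^{-ns}$, and $\mu,\varphi$ are the M\"obius and Euler functions of $\OO$. The limiting densities are
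\begin{equation*}
D_1=\frac3\pi,\qquad D_2=\frac{\sqrt3}{2V_T}=\frac{\pi^2}{9\zeta_K(2)},
\end{equation*}
where we used $V_T=\frac{3\sqrt3}4L(2,\chi_{-3})$.

Let $\h=\{(x,y):x\in\R^n,\ y>0\}$. For coprime $p,q\in\OO$, the \emph{Ford ball} at $p/q$ is
\begin{equation}\label{eq:ford}
\big\{(x,y)\in\h:\ (|qx-p|^2+|q|^2y^2)/y<1\big\}.
\end{equation}
These balls are disjoint, and $SL(2,\OO)$ permutes them transitively. Let $\F$ be their union. Then $L_n(y)$ is the mean of $\chi_\F(x,y)$ over $x\in\R^n/\OO$.

At height $y=Q^{-2}<1$, the section of \eqref{eq:ford} has radius $r_q=Q^{-2}(Q^2/|q|^2-1)_+^{1/2}$. Put $A_1=2$, $A_2=2\pi/\sqrt3$ and $\omega(x)=(1-|x|^2)_+^{n/2}$. Then
\begin{equation}\label{eq:Lsum}
L_n(y)=A_n\sum_{(q)}\varphi(q)r_q^n=A_nQ^{-n}\sum_{(q)}\frac{\varphi(q)}{|q|^n}\,\omega\Big(\frac qQ\Big).
\end{equation}
By the beta integral and Mellin inversion,
\begin{equation}\label{eq:G}
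(u^{-2}-1)_+^{n/2}=\frac1{2\pi i}\int_{(3)}G(s)u^{-ns}ds,\qquad
G(s)=\frac n2\,\frac{\Gamma(\frac{n(s-1)}2)\Gamma(\frac n2+1)}{\Gamma(\frac{ns}2+1)}.
\end{equation}
Write $t=\Im s$. In vertical strips $|G(s)|\asymp|t|^{-n/2-1}$ for $|t|\ge1$. The only pole of $G$ in $\Re s>0$ is $s=1$, where $G/\zeta_K$ is regular. We obtain
\begin{equation}\label{eq:Lint}
L_n(y)=\frac{A_n}{2\pi i}\int_{(3)}G(s)\frac{\zeta_K(s-1)}{\zeta_K(s)}Q^{n(s-2)}ds,
\end{equation}
and the pole at $s=2$ contributes $D_n$.

\subsection{Number Theory}
Call $\sigma$ \emph{admissible} if $\Theta_n<\sigma<1$ or $\sigma=1$. For such $\sigma$,
\begin{equation}\label{eq:little}
\frac1{\zeta_K(s)}\ll(1+|t|)^\delta\quad(\Re s\ge\sigma),\qquad
\sum_{(m):\,|m|^n\le x}\frac{\mu(m)}{|m|^n}\ll x^{\sigma-1}.
\end{equation}
These follow from Littlewood's argument~\cite[\S\S14.2, 14.25]{Tit} if $\sigma<1$, and from the classical zero-free region if $\sigma=1$. The fourth moments of $\zeta(s)$ and $L(s,\chi_{-3})$ give
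\begin{equation}\label{eq:second}
\int_0^T|\zeta_K(a+it)|^2dt\ll T^{1+\delta}\qquad(\tfrac12\le a<1).
\end{equation}
We also use the convexity bound, and the mean value theorem
$\int_U^{2U}|\sum c_ll^{-it}|^2dt\ll\sum(U+l)|c_l|^2$.

\begin{Theorem}\label{thm:base}
If $\sigma$ is admissible and $\sigma\ge\theta_n:=1-\frac1{2n+2}$, then
\begin{equation*}
L_n(y)=D_n+O\big(y^{n(2-\sigma)/2-\delta}\big).
\end{equation*}
\end{Theorem}

\begin{proof}
Put $T=Q^{n/(n+1)}$, so that
\begin{equation}\label{eq:balance}
Q^{-n}T^{-1/2}=Q^{-3n/2}T^{n/2}=Q^{n(\theta_n-2)}.
\end{equation}

We first smooth. Fix $g\in C_c^\infty(-1,1)$ with integral $1$. Replace $Q$ by $Qe^{u/T}$ in \eqref{eq:Lsum}, integrate against $g(u)\,du$, and call the result $L^*$. This replaces $\omega$ by a function $\omega^*$ with Fourier transform $\int\hat\omega(e^{u/T}\xi)g(u)\,du$. Now $\hat\omega(\xi)$ is a multiple of $J_n(2\pi|\xi|)/|\xi|^n$, so it and its gradient are $O((1+|\xi|)^{-n-1/2})$. By Poisson summation, for every $R>0$,
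\begin{equation*}
\sum_{m\in\OO}(\omega-\omega^*)\Big(\frac mR\Big)\ll R^n\sum_{0\ne\xi\in\OO^*}|R\xi|^{-n-1/2}\min\Big(1,\frac{R|\xi|}T\Big)\ll T^{-1/2}.
\end{equation*}
The term $m=0$ is $O(1/T)$. Since $\varphi(q)|q|^{-n}=\sum_{(d)\mid(q)}\mu(d)|d|^{-n}$, we get $L_n-L^*\ll Q^{-n}T^{-1/2}\log Q$. This is acceptable by \eqref{eq:balance}.

By \eqref{eq:Lint} and \eqref{eq:little}, $L^*-D_n$ is a constant times $\int_{(\sigma)}H(s)\zeta_K(s)^{-1}ds$, where
\begin{equation*}
H(s)=G(s)\zeta_K(s-1)Q^{n(s-2)}\int e^{n(s-2)u/T}g(u)\,du .
\end{equation*}
The range $|t|\le1$ contributes $O(Q^{n(\sigma-2)})$, and the range $|t|>TQ^\delta$ is negligible. Consider a segment $U\le t\le2U$ with $1\le U\le TQ^\delta$. In the rest of the proof we suppress factors $Q^{O(\delta)}$. The functional equation gives
\begin{equation*}
H(a+it)\ll U^{n(1-a)-1}Q^{n(a-2)}\qquad(\tfrac12\le a\le1).
\end{equation*}
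As in classical zero-density arguments, write
\begin{equation}\label{eq:moll}
\frac1{\zeta_K}=V(2-\zeta_KV)+\frac{(1-\zeta_KV)^2}{\zeta_K},\qquad
V(s)=\sum_{(d):\,|d|^n\le\sqrt U}\frac{\mu(d)}{|d|^{ns}}.
\end{equation}

For the first term we move the segment to $\Re s=\frac12$. There $\int(|V|+|\zeta_KV^2|)\,dt\ll U$ by \eqref{eq:second} and the mean value theorem, so the new segment contributes $\ll U^{n/2}Q^{-3n/2}$. On the horizontal sides the integrand is $\ll U^{(3n/2+1)(1-a)-1}Q^{n(a-2)}$. This is at most $Q^{n(\sigma-2)}$ at $a=\sigma$, and at most $U^{n/2}Q^{-3n/2}$ at $a=\frac12$. All these bounds are acceptable by \eqref{eq:balance}.

For the second term we claim that, on $\Re s=\sigma$,
\begin{equation}\label{eq:mollmean}
\int_U^{2U}|1-\zeta_KV|^2dt\ll U^{3/2-\sigma}+U^{3-3\sigma}\ll U^{3/2-\sigma}.
\end{equation}
Let
\begin{equation*}
\zeta_U(s)=\sum_{(m)}|m|^{-ns}e^{-|m|^n/U}=\frac1{2\pi i}\int_{(2)}\zeta_K(s+z)\Gamma(z)U^zdz.
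\end{equation*}
Moving to $\Re z=\frac12-\sigma$ and using \eqref{eq:second} gives $\int_U^{2U}|\zeta_K-\zeta_U|^2dt\ll U^{2-2\sigma}$. Also $|V|^2\ll U^{1-\sigma}$. Next, $1-\zeta_UV=\sum c_ll^{-s}$, where $c_l\ll l^\delta\exp(-lU^{-3/2})$ for all $l$, and $c_l\ll l^{1+\delta}/U$ for $l\le\sqrt U$. The mean value theorem now yields \eqref{eq:mollmean}, the last step of which uses $\sigma\ge3/4$.

By \eqref{eq:little}, the second term of \eqref{eq:moll} therefore contributes
$\ll U^{(n+1)(1-\sigma)-1/2}Q^{n(\sigma-2)}$. The exponent of $U$ is at most $0$ because $\sigma\ge\theta_n$. Summing over dyadic $U$ completes the proof.
\end{proof}

\section{General Packings}\label{sec:gen}

When $n=2$, the symbols $C_0,\mu_\eps,\tilde\mu_\eps$ in this section stand for $S_0,\nu_\eps,\tilde\nu_\eps$.

\subsection{M\"obius Equivalence}\label{sec:mobius}
There is a M\"obius transformation $M$ with
\begin{equation*}
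M(C_0)=\partial\h,\qquad M(\p_0)=\F .
\end{equation*}
For $n=1$ this is~\cite[Lemma 3.1]{ACZ}. For $n=2$, send five mutually tangent spheres of $\p$, beginning with $C_0$, to the planes $y=0$, $y=1$ and the Ford spheres at $0,1,e^{i\pi/3}$, as in~\cite[\S4.1]{ACZ}. The resulting \emph{base packing} contains every Ford ball~\cite[Theorem 4.4]{North}. It contains no other ball tangent to $\partial\h$. Indeed, a ball of diameter $d$ based at $x$ meets \eqref{eq:ford} when $|qx-p|^2<d$, and this is soluble by Dirichlet's theorem.

Let $o$ be the center of $C_0$ if $C_0$ encloses the packing, and let $o=\infty$ otherwise. Put $P=M(o)=(x,y)\in\h$, and define
\begin{equation*}
\Lambda=\{y^{-1/2}(qx-p,\,qy):p,q\in\OO\}\subset\R^{2n},\qquad
Z(s)=Z_P(s)=\sum_{0\ne v\in\Lambda}|v|^{-ns}.
\end{equation*}
We call $v$ \emph{primitive} if $p,q$ are coprime.

The Epstein zeta function $Z$ is meromorphic. Its only pole is $s=2$, with residue $2\pi$ if $n=1$ and $4\pi^2/3$ if $n=2$. The lattice $\Lambda$ is similar to its dual, because the determinant is a perfect pairing $\Lambda\times\Lambda\to\OO$ and $\OO^*$ is a multiple of $\OO$. Epstein's functional equation therefore reads
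\begin{equation}\label{eq:fe}
\gamma(s)Z(s)=\gamma(2-s)Z(2-s),\qquad\gamma(s)=B^s\,\Gamma(ns/2),
\end{equation}
with a constant $B>0$.

\begin{lemma}\label{lem:formula}
Let $X=2r_0/\eps\pm1$, $c_1=1/\pi$ and $c_2=1/6$. Then $\mu_\eps(\p_0)=\Sigma(X)+O(X^{-1-n/2})$, where
\begin{equation}\label{eq:Sigma}
\begin{split}
\Sigma(X)&=\frac{c_n}{X^n}\sum_{v\ \mathrm{primitive}}\Big(\frac X{|v|^2}-1\Big)_+^{n/2}\\
&=\frac{c_n}{2\pi i}\int_{(3)}G(s)\frac{Z(s)}{\zeta_K(s)}X^{n(s-2)/2}ds .
\end{split}
\end{equation}
The pole at $s=2$ contributes $D_n$.
\end{lemma}

\begin{proof}
The set $M(C_\eps)$ is the hyperbolic sphere with center $P$ and radius $\log X$, and $M_*\mu_\eps$ is its rotation-invariant measure. The function in \eqref{eq:ford} is the exponential of a Busemann function, and it equals $|v|^2$ at $P$. At a point of the sphere making angle $2h$ with the ray from $P$ to $p/q$, it therefore equals $|v|^2(X^{-1}\cos^2h+X\sin^2h)$. So for large $X$ the Ford ball meets the sphere exactly when $|v|^2<X$. It then cuts out a cap of angular radius $2h_v$, where
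\begin{equation*}
\sin^2h_v=\frac{X|v|^{-2}-1}{X^2-1}.
\end{equation*}
If $n=2$, the cap has measure $\sin^2h_v$, and each ball corresponds to six vectors. If $n=1$, it has measure $2h_v/\pi$, each ball corresponds to two vectors, and
\begin{equation}\label{eq:hv}
h_v=X^{-1}(X/|v|^2-1)^{1/2}+O(X^{-3/2}|v|^{-3}).
\end{equation}
Summing over $v$ gives the first assertion. The integral comes from \eqref{eq:G}. For the residue, use $G(2)=\pi/4$ if $n=1$ and $G(2)=1/2$ if $n=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:horo}}\label{sec:horo}
We argue for both values of $n$. The estimate for $L_n$ is Theorem~\ref{thm:base}, with $\sigma$ close to $\max(\Theta_n,\theta_n)$.

Choose $M$ with $M(w_0)=\infty$. It sends the dilate of $C_0$ to a horizontal line or plane at a height $y=Q^{-2}\asymp\eps$. Write $M(\infty)=(x_0,y_0)$, where $y_0\neq0$. The density of $M_*\tilde\mu_\eps$ is proportional to $(|x-x_0|^2+(y-y_0)^2)^{-n}$. Its Fourier transform decays faster than any power, uniformly for small $\eps$. Hence
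\begin{equation*}
\tilde\mu_\eps(\p_0)-L_n(y)\ll\sum_{0\ne\xi\in\OO^*}|\xi|^{-10}|a_\xi|,
\end{equation*}
where the $a_\xi$ are the Fourier coefficients of $\chi_\F(\cdot,y)$. Summing over the sections of the Ford balls and evaluating the Ramanujan sums, we get
\begin{equation*}
a_\xi=A_n\sum_{(q)}r_q^n\big(1+O(|\xi|^2r_q^2)\big)\sum_{(d)\mid(q),\ \xi\in d\OO^*}|d|^n\mu(q/d).
\end{equation*}
Only $|d|\ll|\xi|$ occur, and $r_q\le(Q|q|)^{-1}$. So the error terms total $O(|\xi|^6Q^{-n-2})$. By \eqref{eq:little} and partial summation, the rest is
\begin{equation*}
A_nQ^{-n}\sum_{(d):\,\xi\in d\OO^*}\ \sum_{(m)}\frac{\mu(m)}{|m|^n}\,\omega\Big(\frac{dm}Q\Big)\ll|\xi|^4Q^{n(\sigma-2)}
\end{equation*}
for every admissible $\sigma$. Thus $\tilde\mu_\eps(\p_0)=L_n(y)+O(\eps^{n(2-\sigma)/2})$. \qed

\subsection{The Upper Bound}
We need the following case of a theorem of Eskin, Margulis and Mozes~\cite[Theorem 2.3]{EMM}. \emph{A fixed nondegenerate real quadratic form of signature $(k,k)$, $k\ge2$, takes values in $(-1,1)$ at $O(R^{2k-2}\log R)$ integer vectors of length at most $R$, for $R>2$.} Such counts were applied to Epstein zeta functions on their central line by Kelmer, Kontorovich and Lutsko~\cite{KKL}; see also Blomer~\cite{Blomer}. We apply the same idea off that line.

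\begin{lemma}\label{lem:mean}
For $\frac12\le\sigma\le1$ and $T\ge1$,
\begin{equation*}
\frac1T\int_T^{2T}|Z(\sigma+it)|^2dt\ll T^{n(3/2-\sigma)+\delta}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m_j$ be the number of $v\in\Lambda$ with $j\le|v|^2<j+1$. The quoted theorem, applied to $|v|^2-|v'|^2$, gives $\sum_{j\le N}m_j^2\ll N^{2n-1+\delta}$. By Cauchy-Schwarz, there are $O((1+H)N^{2n-1+\delta})$ pairs with $|v|^2,|v'|^2\le N$ and $\big||v|^2-|v'|^2\big|\le H$.

For $N=2,4,8,\dots$, let $Z_N$ be the part of the series $Z$ with $N/2<|v|^2\le N$. Let $Z_1$ be the part with $|v|\le1$. Majorize an arbitrary interval $J$ of length $T$ by a Fej\'er kernel, and take $H\asymp N/T$. For fixed $a$ this gives
\begin{equation}\label{eq:block}
\frac1T\int_J|Z_N(a+it)|^2dt\ll(1+N/T)N^{2n-1-na+\delta}.
\end{equation}

Let $s=\sigma+it$ with $T\le t\le2T$. Move the integral of $\gamma(s+z)Z(s+z)e^{z^2}/z$ from $\Re z=3$ to $\Re z=-3$, and use \eqref{eq:fe}. We obtain
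\begin{equation*}
Z(s)=\sum_{s'\in\{s,\,2-s\}}\sum_N\frac1{2\pi i}\int_{(c)}Z_N(s'+z)\frac{\gamma(s'+z)}{\gamma(s)}e^{z^2}\frac{dz}z+O(1).
\end{equation*}
In each term any $c>0$ may be used. We take $c=\delta$ if $N\le T$, and $c=3$ otherwise. With $\sigma'=\Re s'$, Stirling's formula bounds the quotient of gamma factors by $T^{n(\sigma'+c-\sigma)/2}e^{O(1+|z|)}$. By \eqref{eq:block} and Minkowski's inequality, the term indexed by $s',N$ has mean square
\begin{equation*}
\ll T^{n(\sigma'+c-\sigma)}(1+N/T)N^{2n-1-n(\sigma'+c)+\delta}.
\end{equation*}
For $N>T$ this decays geometrically from its value at $N=T$. For $N\le T$ it is largest at $N=T$ or $N=1$. So the mean square of $Z$ is
\begin{equation*}
\ll T^{O(\delta)}\big(T^{2n-1-n\sigma}+T^{2n(1-\sigma)}\big).
\end{equation*}
Both exponents are at most $n(3/2-\sigma)$, since $n\le2$ and $\sigma\ge\frac12$.
\end{proof}

\begin{lemma}\label{lem:upper}
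For every admissible $\sigma$, $\mu_\eps(\p_0)=D_n+O(\eps^{n(2-\sigma)/2})$.
\end{lemma}

\begin{proof}
Move the contour in \eqref{eq:Sigma} to $\Re s=\sigma$. The horizontal integrals tend to $0$, by \eqref{eq:little} and the convexity bound $Z(a+it)\ll|t|^{n(2-a)_+/2+\delta}$. On the new line, Lemma~\ref{lem:mean} gives
\begin{equation*}
\int_T^{2T}\Big|\frac{GZ}{\zeta_K}\Big|\,dt\ll T^{-n/2}\,T^{n(3/2-\sigma)/2+\delta}=T^{-n(\sigma-1/2)/2+\delta}.
\end{equation*}
As $\sigma>\frac12$, the integral converges absolutely. Hence $\Sigma(X)=D_n+O(X^{n(\sigma-2)/2})$.
\end{proof}

\subsection{Oscillation}
The difficulty with lower bounds is that $Z$ may cancel zeros of $\zeta_K$.

\begin{lemma}\label{lem:landau}
If $Z/\zeta_K$ has a pole at a zero $\rho$ of $\zeta_K$ with $\beta=\Re\rho\ge\frac12$, then $\mu_\eps(\p_0)-D_n=\Omega_\pm(\eps^{n(2-\beta)/2})$.
\end{lemma}

\begin{proof}
Up to an entire function,
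\begin{equation*}
\frac n2\int_1^\infty(\Sigma(X)-D_n)X^{n(2-s)/2}\frac{dX}X=c_nG(s)\frac{Z(s)}{\zeta_K(s)}-\frac{D_n}{s-2}.
\end{equation*}
The right side has a pole at $\rho$. It is regular on $(0,\infty)$, where neither $\zeta(s)$ nor $L(s,\chi_{-3})$ vanishes.

Suppose that $cX^{n(\beta-2)/2}\pm(\Sigma(X)-D_n)$ is eventually nonnegative. By Landau's lemma~\cite[Lemma 15.1]{MV}, its transform converges for $\Re s>\beta$. Its modulus at $\rho+u$ is then at most its value at $\beta+u$ plus $O(1)$, which is $c/u+O(1)$ as $u\downarrow0$. For small $c>0$ this contradicts the pole. Finally, the error in Lemma~\ref{lem:formula} is $o(X^{-3n/4})$.
\end{proof}

The idea of comparing the zeros of $Z$ and $\zeta$ appears, for binary forms, in Nowak's work on primitive lattice points in ellipses~\cite{Nowak}.

\begin{lemma}\label{lem:pole}
For every $P$, the function $Z_P/\zeta_K$ has a pole with $\frac12\le\Re s<1$.
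\end{lemma}

\begin{proof}
The entire function $\Xi(s)=s(s-2)\gamma(s)Z(s)$ satisfies $\Xi(s)=\Xi(2-s)$. On the circle $|s-1|=T$ we thus have $\log|\Xi(s)|\le\frac n2|\Re s-1|\log T+O(T)$. Let $m(r)$ count its zeros in $|s-1|\le r$. Jensen's formula gives
\begin{equation}\label{eq:jensen}
\int_1^Tm(r)\frac{dr}r\le\frac n\pi T\log T+O(T).
\end{equation}
The function $\zeta_K$ has $\sim\frac n\pi r\log r$ nontrivial zeros with $|t|\le r$. They are symmetric about $\Re s=\frac12$, and a positive proportion lie on this line by Selberg's theorem for $\zeta$~\cite[Chapter X]{Tit}. So for some $c>0$ and all large $r$, at least $(\frac n{2\pi}+c)r\log r$ of them have $\frac12\le\Re\rho<1$. If none is a pole, then $\Xi$ vanishes to at least the same order at each such $\rho$ and at $2-\rho$. This contradicts \eqref{eq:jensen}.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $n=1$, and let $\rho$ be a nontrivial zero of $\zeta$. Then $u(P)=Z_P(\rho)$ has only finitely many zeros on $SL(2,\Z)\backslash\h$.
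\end{lemma}

\begin{proof}
We have $Z_P(s)=2\zeta(s)E(P,s/2)$, where $E$ is the Eisenstein series. So $u$ is a real-analytic Laplace eigenfunction, and its eigenvalue $\frac\rho2(1-\frac\rho2)$ is not real. The Fourier expansion of $E$~\cite[Chapter 15]{IK} gives
\begin{equation*}
u(x,y)=2\sqrt\pi\,\frac{\Gamma(\frac{\rho-1}2)}{\Gamma(\frac\rho2)}\zeta(\rho-1)\,y^{1-\rho/2}+O(e^{-y})\qquad(y\to\infty).
\end{equation*}
Since $\zeta(\rho-1)\ne0$, the zero set of $u$ in $SL(2,\Z)\backslash\h\cong\C$ is compact.

Near each of its points, a proper real-analytic subset of $\h$ consists of that point and an even number, possibly zero, of half-branches~\cite{Sullivan}. The zero set in $\C$ is therefore a finite graph. All its vertices have even degree, except perhaps the image of the elliptic point of order $2$.

Suppose that this graph has an edge. It has at most one leaf, so it contains a cycle, and the cycle encloses a bounded open set. The preimage $\Omega$ of this set in the surface $\Gamma(2)\backslash\h$ is relatively compact, and $u=0$ on $\partial\Omega$. Hence $u\in H_0^1(\Omega)$, and
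\begin{equation*}
\frac\rho2\Big(1-\frac\rho2\Big)\int_\Omega|u|^2=\int_\Omega|\nabla u|^2 .
\end{equation*}
The eigenvalue is not real, so $u$ vanishes on $\Omega$, and hence everywhere. This is false, so the graph has no edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:circle} and Corollary~\ref{cor}}
The upper bound is Lemma~\ref{lem:upper}, and the oscillation follows from Lemmas~\ref{lem:landau} and~\ref{lem:pole}.

Given $\delta$, choose a zero $\rho$ with $\Re\rho\ge\frac12$ and $\Re\rho>\Theta_1-2\delta$. If the error is $O(\eps^{1-\Theta_1/2+\delta})$, then $Z_P(\rho)=0$ by Lemma~\ref{lem:landau}. By Lemma~\ref{lem:finite}, this leaves finitely many $P$ modulo $SL(2,\Z)$.

Each such point accounts for at most two similarity classes. Indeed, suppose two pairs give equivalent points, and $C_0$ encloses the packing in both or in neither. Some M\"obius transformation carries $C_0$, $\p_0$ and $o$ for the first pair to those for the second. It matches the packings, since three mutually tangent circles determine an ACP. It also fixes $\infty$, which is either $o$ or the inverse of $o$ in $C_0$. So it is a similarity. This proves the theorem.

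If $\Theta_1=\frac12$, the corollary holds with no exceptions. Otherwise, apply the theorem with $\delta$ so small that $1-\Theta_1/2+\delta<3/4$. In a bounded packing, the ratio of $r_0$ to the outer radius is a similarity invariant and takes each value finitely often. This gives the last assertion. \qed

\section{Arcs}\label{sec:arcs}

Let $n=1$, $Y=\sqrt X$ and $\kappa=1-3/\pi$, and regard the unimodular lattice $\Lambda$ as a subset of $\C$. The map $z\mapsto(z-P)/(z-\bar P)$ sends $p/q$ to $v/\bar v$. We may therefore parametrize $C_\eps$ by $\alpha\in\R/\pi\Z$ so that $d\mu_\eps=d\alpha/\pi$ and the disks of $\p_0$ cut out the disjoint intervals $|\alpha-\arg v|<h_v$. We first prove three lemmas.

\subsection{A M\"obius Kernel}
For $u\ge1$ put
\begin{equation*}
\Phi(u)=\sum_{d<u}\frac{\mu(d)}d\Big(1-\frac{d^2}{u^2}\Big)^{-1/2}.
\end{equation*}

\begin{lemma}\label{lem:kernel}
We have
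\begin{equation*}
\int_1^\infty|\Phi(u)|\frac{du}u<\infty,\qquad\int_1^\infty\Phi(u)\frac{du}u=1,\qquad\int_1^\infty\Phi(u)\frac{du}{u^2}=\frac3\pi .
\end{equation*}
\end{lemma}

\begin{proof}
Let $U\le u\le2U$ with $U$ large, and put $\eta=(\log U)^{-4}$. The Prime Number Theorem gives $\sum_{d\le x}\mu(d)/d\ll(\log2x)^{-4}$. For $d\le(1-\eta)u$ the weight is increasing and at most $\eta^{-1/2}$, and for $d\le\sqrt u$ it is $1+O(1/u)$. By partial summation, the terms with $d\le(1-\eta)u$ total $O((\log U)^{-2})$. The other terms contribute to $\int_U^{2U}|\Phi|\,du/u$ at most
\begin{equation*}
\sum_{U/2<d<2U}\frac1d\int_d^{d/(1-\eta)}\frac{du}{\sqrt{u^2-d^2}}\ll(\log U)^{-2}.
\end{equation*}
These bounds are summable over dyadic $U$. For $s>0$,
\begin{equation*}
\int_1^\infty\Phi(u)\frac{du}{u^{s+1}}=\frac1{\zeta(1+s)}\int_1^\infty\frac{u^{-s}\,du}{\sqrt{u^2-1}}.
\end{equation*}
Letting $s\to0$, and setting $s=1$, gives the two values.
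\end{proof}

\subsection{Lattice Points in Sectors}
For $0\le\alpha_2-\alpha_1\le\pi$, let $\mathcal N(r)$ count the $v\in\Lambda$ with $0<|v|\le r$ and $\alpha_1<\arg v<\alpha_2$. Put $\mathcal E(r)=\mathcal N(r)-\frac12(\alpha_2-\alpha_1)r^2$. Then $\mathcal E(r)\ll r$, uniformly in $r>0$ and in the angles.

Call an angle \emph{irrational} if it is not an argument of a vector of $\Lambda$. Let $r\to\infty$ along a sequence, and let $\alpha$ be a convergent sequence of irrational angles. We say that $\alpha$ has \emph{type $(v,\pm,t)$ at scale $r$} if $v$ is a fixed primitive vector, $\pm(\alpha-\arg v)>0$, and $r|v|\,|\alpha-\arg v|\to t<\infty$. It has \emph{type $\infty$} if $r|\alpha-\arg v|\to\infty$ for every $v$ and every choice of its argument. Some subsequence always has a type. Define $b(0)=\frac12$ and
\begin{equation}\label{eq:b}
b(t)=\frac{\{t\}(1-\{t\})}{2t}=\frac12-\frac t2+\sum_{1\le m\le t}\Big(1-\frac mt\Big).
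\end{equation}

\begin{lemma}\label{lem:sector}
If $\alpha_1,\alpha_2$ have types at scale $r$, then $\mathcal E(r)/r\to B_2-B_1$. Here $B_j=\pm b(t)/|v|$ if $\alpha_j$ has type $(v,\pm,t)$, and $B_j=0$ if it has type $\infty$.
\end{lemma}

\begin{proof}
Fixed irrational angles have type $\infty$. Cutting along them, we may assume that the sector lies in a fixed narrow closed cone. Choose a positively oriented basis $e_1,e_2$ of $\Lambda$ such that every direction of the cone is of the form $e_1+xe_2$, and none is perpendicular to $e_2$.

Count the points $me_1+le_2$ of the sector one $m$ at a time, and write $\psi(x)=\{x\}-\frac12$. A slice $f_1(m)\le l\le f_2(m)$ contains $f_2-f_1-\psi(f_2)-\psi(-f_1)$ points. The function $f_2-f_1$ is concave, has bounded slope, and vanishes at the ends of its range. So its sum is the area plus $O(1)$. Along the circular boundary $|f_j''|\asymp1/r$, and the sums of $\psi$ are $O(r^{2/3})$ by van der Corput's second derivative estimate. Hence
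\begin{equation*}
\mathcal E(r)=\Psi(\alpha_2)-\Psi(\alpha_1)+O(r^{2/3}),\qquad\Psi(\alpha)=-\sum_{1\le m\le R}\psi(mx),
\end{equation*}
where $re^{i\alpha}=R(e_1+xe_2)$ and $R\asymp r$. For $v=qe_1+pe_2$, taking determinants gives $R(qx-p)=r|v|\sin(\alpha-\arg v)$.

In type $\infty$ it follows that $R\|qx\|\to\infty$ for every $q\ge1$. Weyl's criterion then gives $\Psi=o(r)$.

In type $(v,\pm,t)$ we have $R(qx-p)\to\pm t$ and $R/r\to q/|v|$. Split the sum into blocks of $q$ consecutive $m$. The quantity $m(x-p/q)$ is monotone and bounded, and it varies by $O(1/r)$ in a block. So only $O(1)$ blocks cross a jump of $\psi$. On the others we use $\sum_{l\bmod q}\psi(u+l/q)=\psi(qu)$. The result is a Riemann sum, and
\begin{equation*}
\frac\Psi r\to\mp\frac1{|v|}\int_0^1\psi(tu)\,du=\pm\frac{b(t)}{|v|}.\qedhere
\end{equation*}
\end{proof}

\subsection{The Profile at a Tangency}
Put
\begin{align*}
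a(z)&=2\int_z^1\sqrt{1-u^2}\,\frac{du}u=2\log\frac{1+\sqrt{1-z^2}}z-2\sqrt{1-z^2},\\
F(t)&=2\int_1^\infty b(t/u)\Phi(u)\frac{du}u-(1-t)_+ .
\end{align*}
By \eqref{eq:b} and Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:F}
F(t)=\min(t,1)-\frac{3t}\pi+\sum_{dm\le t}\frac{\mu(d)}d\,a\Big(\frac{dm}t\Big).
\end{equation}

\begin{lemma}\label{lem:F}
$|F(t)|\le\kappa$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $t\le1$ we have $F(t)=\kappa t$. For $t\ge1$, M\"obius inversion turns \eqref{eq:F} into $F(t)=\sum_{d\le t}\frac{\mu(d)}dW(t/d)$, where
\begin{equation*}
W(x)=\sum_{1\le m\le x}f(m),\qquad f(z)=a\Big(\frac zx\Big)+\frac1z-\frac{3x}{\pi z^2}.
\end{equation*}
Let $W_0=1+\gamma_0-\log4\pi+3/\pi=0.00112\dots$, where $\gamma_0$ is Euler's constant. Since $|\sum_{d\le t}\mu(d)/d|\le1$, it suffices to prove
\begin{equation}\label{eq:W}
x\,|W(x)-W_0|\le\kappa-W_0=0.04394\dots\qquad(x\ge1).
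\end{equation}

\emph{The range $x\ge3$.} By right continuity we may assume $x\notin\Z$. Put
\begin{equation*}
\mathcal B_x(g)=2\,\Im\int_0^\infty\frac{g(x+i\tau)}{e^{2\pi(\tau-ix)}-1}\,d\tau .
\end{equation*}
For nonintegers $x<x'$, the Abel-Plana formula states that
\begin{equation*}
\sum_{x<m<x'}g(m)=\int_x^{x'}g+\mathcal B_{x'}(g)-\mathcal B_x(g).
\end{equation*}
Here $g$ is real on $[x,x']$, holomorphic in the strip $x<\Re z<x'$, and continuous with polynomial growth on its closure.

Apply this to $1/z$, $1/z^2$ and $\log z$, letting $x'\to\infty$ through half-integers. Apply it also on $(-x,x)$ to the even function $a(z/x)+2\log z$. For these four functions, $\sum_{1\le m<x}g(m)-\mathcal B_x(g)$ equals respectively
\begin{gather*}
\log x+\gamma_0,\qquad\frac{\pi^2}6-\frac1x,\qquad x\log x-x+\frac12\log2\pi,\\
\frac{\pi x}2+2(x\log x-x)-\log2x+1 .
\end{gather*}
Combining them gives $W(x)-W_0=\mathcal B_x(f)$.

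Put $h=\tau/x$. We have $\frac d{dh}a(1+ih)=-2(1+i)\sqrt h\,j(h)$, where $j(h)=\sqrt{1+ih/2}/(1+ih)$ satisfies $j(0)=1$ and $|j'|\le\frac34$. The second derivative of $(1+ih)^{-1}-\frac3\pi(1+ih)^{-2}$ has modulus at most $18/\pi-2$. So, with $c=6/\pi-1$,
\begin{gather*}
xf(x+i\tau)=\Big(\kappa-\frac{4\tau^{3/2}}{3\sqrt x}\Big)+i\Big(\frac{c\tau}x-\frac{4\tau^{3/2}}{3\sqrt x}\Big)+\mathcal R,\\
|\mathcal R|\le0.85\,\tau^{5/2}x^{-3/2}+1.87\,\tau^2x^{-2}.
\end{gather*}
We bound the contributions of these three parts to $x\mathcal B_x(f)$. Let
\begin{equation*}
I_p=2\int_0^\infty\frac{\tau^p\,d\tau}{e^{2\pi\tau}-1}=\frac{2\Gamma(p+1)\zeta(p+1)}{(2\pi)^{p+1}}.
\end{equation*}
Then $I_1=\frac1{12}$, $I_{3/2}=0.03604\dots$, $I_2=0.01938\dots$ and $I_{5/2}=0.01204\dots$. The kernel of $\mathcal B_x$ has modulus at most $(e^{2\pi\tau}-1)^{-1}$, so $\mathcal R$ contributes at most $0.0061$.

The first bracket is integrated against the imaginary part of the kernel. This has the sign of $\sin2\pi x$ for all $\tau$, and modulus at most $1/(2\sinh2\pi\tau)$. The two terms of the bracket therefore contribute with opposite signs. As $\mathcal B_x(1)=\frac12-\{x\}$, their total has modulus at most
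\begin{equation*}
\max\Big(\frac\kappa2,\ \frac4{3\sqrt3}(1-2^{-5/2})I_{3/2}\Big)<0.0229 .
\end{equation*}

By Cauchy-Schwarz, the square of the contribution of the second bracket is at most
\begin{equation*}
I_1\Big(\frac{c^2I_1}{x^2}-\frac{8cI_{3/2}}{3x^{3/2}}+\frac{16I_2}{9x}\Big)
\le\frac1{12}\Big(\frac{0.069}{x^2}-\frac{0.0874}{x^{3/2}}+\frac{0.0345}x\Big).
\end{equation*}
The right side decreases with $x$, and at $x=3$ it is less than $0.014^2$. The three contributions total at most $0.043$, which proves \eqref{eq:W} for $x\ge3$.

\emph{The range $1\le x<3$.} With $u=x^{-2}$,
\begin{equation*}
W'(x)=\sum_{m\le x}\Big(2\sqrt{u-m^2u^2}-\frac3{\pi m^2}\Big).
\end{equation*}
On each of $(1,2)$ and $(2,3)$ this is strictly concave in $u$, so it has at most two zeros there. The endpoints and critical points, and the values of $W$, are as follows after rounding:
\begin{equation*}
\begin{array}{c|cccc|cccc}
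x&1&1.24&1.69&2^-&2&2.21&2.65&3^-\\ \hline
10^4\,W&451&-74&57&-80&145&-28&43&-70
\end{array}
\end{equation*}
From the first critical point $x_1$ up to $3$ we thus have $|W-W_0|<0.014$, which gives \eqref{eq:W}. On $[1,x_1]$ the function $W$ is decreasing and convex, and $W(1)=\kappa$. There
\begin{equation*}
-0.009\le W(x)-W_0\le\kappa-W_0-0.2(x-1)\le(\kappa-W_0)/x.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arcs}}
Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda$. By \eqref{eq:hv}, $\pi\ell_\eps=2\max h_v\sim2/(\lambda Y)$. The arc that defines $\ell_\eps$ has error exactly $\kappa\ell_\eps$, which gives the lower bound.

Let $\Delta$ be the length of the covered part of $[\alpha_1,\alpha_2]$ minus $\frac3\pi(\alpha_2-\alpha_1)$. We must show that $\limsup Y|\Delta|\le2\kappa/\lambda$ along every sequence of arcs with $Y\to\infty$. By continuity we may take the angles irrational. After passing to a subsequence, they have types at scale $Y$. Now
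\begin{equation*}
\Delta=\sum_{\substack{v\text{ primitive},\ |v|<Y\\ \alpha_1<\arg v<\alpha_2}}2h_v-\frac3\pi(\alpha_2-\alpha_1)+e(\alpha_2)-e(\alpha_1).
\end{equation*}
Here $e(\alpha)=\mp(h_v-|\alpha-\arg v|)$ if $0<\pm(\alpha-\arg v)<h_v$ for some $v$, and $e(\alpha)=0$ otherwise. By \eqref{eq:hv} and M\"obius inversion, the sum equals, up to $O(Y^{-3})$,
\begin{equation*}
\frac2{Y^2}\sum_{\substack{0\ne v\in\Lambda\\ \alpha_1<\arg v<\alpha_2}}\sum_d\frac{\mu(d)}d\Big(\frac{Y^2}{|v|^2}-d^2\Big)_+^{1/2}
=\frac2{Y^2}\int_1^\infty\mathcal N(Y/u)\Phi(u)\,du .
\end{equation*}
By Lemma~\ref{lem:kernel}, the area term of $\mathcal N$ contributes exactly $\frac3\pi(\alpha_2-\alpha_1)$. Therefore
\begin{equation*}
Y\Delta=2\int_1^\infty\frac{\mathcal E(Y/u)}{Y/u}\,\Phi(u)\frac{du}u+Ye(\alpha_2)-Ye(\alpha_1)+o(1).
\end{equation*}

We have $Yh_v\ll1/|v|$ uniformly, and $Yh_v\to1/|v|$ for fixed $v$. Hence $Ye(\alpha)$ tends to $\mp(1-t)_+/|v|$ in type $(v,\pm,t)$, and to $0$ in type $\infty$. Type $(v,\pm,t)$ at scale $Y$ is type $(v,\pm,t/u)$ at scale $Y/u$. So Lemmas~\ref{lem:kernel} and~\ref{lem:sector}, with dominated convergence, show that $Y\Delta$ tends to a difference of two terms, each equal to $0$ or to $\pm F(t)/|v|$. By Lemma~\ref{lem:F}, each has modulus at most $\kappa/\lambda$. \qed

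\section{Sphere Packings}\label{sec:sphere}

Now let $n=2$.

\subsection{Horospheres}
The upper bounds in Theorem~\ref{thm:horosphere} were proved in \S\ref{sec:horo}. Suppose that $L_2(y)-D_2\ll y^{2-a}$ for some $a<\frac34$, and fix $\sigma$ with $\max(a,\frac12)<\sigma<\frac34$. By \eqref{eq:Lint} and analytic continuation,
\begin{equation*}
\int_0^1(L_2(y)-D_2)y^{s-3}dy=A_2G(s)\frac{\zeta_K(s-1)}{\zeta_K(s)}-\frac{D_2}{s-2}\qquad(\Re s>a).
\end{equation*}
By Plancherel's theorem, this function is square integrable on $\Re s=\sigma$. On that line the functional equation gives $|G(s)\zeta_K(s-1)|\asymp|t|^{1-2\sigma}$. Also $\int_T^{2T}|\zeta_K|^{-2}dt\gg T^{1-\delta}$, by \eqref{eq:second} and Cauchy-Schwarz. So the integral of the square over $[T,2T]$ is $\gg T^{3-4\sigma-\delta}$. This is unbounded for small $\delta$, and the contradiction proves Theorem~\ref{thm:horosphere}. \qed

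\subsection{Spheres}
The first two assertions of Theorem~\ref{thm:sphere} follow from Lemmas~\ref{lem:upper}, \ref{lem:landau} and~\ref{lem:pole}. For the last, choose a zero $\rho$ of $\zeta_K$ with $\Re\rho\ge\frac12$ and $\Re\rho>\Theta_2-\delta$. By Lemma~\ref{lem:landau}, it suffices to find a sphere of $\p$ whose point $P$ satisfies $Z_P(\rho)\ne0$.

Unfolding for $\Re s>2$ and continuing analytically shows that the mean of $Z_{(x,1)}(s)$ over $x\in\C/\OO$ is
\begin{equation*}
6\zeta_K(s)+\frac{4\sqrt3\,\pi}{s-1}\,\zeta_K(s-1).
\end{equation*}
This is nonzero at $s=\rho$. So the open set $\mathcal U=\{P\in\h:Z_P(\rho)\ne0\}$ meets the plane $y=1$.

Let $M$ carry $\p$ to the base packing. That packing is preserved by $\iota(x,y)=(x,1-y)$. It is also preserved by the reflections in the faces of the regular ideal tetrahedron with vertices $0,1,e^{i\pi/3},\infty$. These generate a lattice $\Gamma$, so the closure of every $\Gamma$-orbit in $\R^3\cup\infty$ contains the plane $y=0$. Hence the closure of $\iota\Gamma M(\infty)$ contains the plane $y=1$, and $gM(\infty)\in\mathcal U$ for some $g\in\iota\Gamma$. The sphere $S_0=(gM)^{-1}(\partial\h)$ belongs to $\p$, has finite radius, and has the rest of the packing outside it. Its point is $P=gM(\infty)\in\mathcal U$, as required. \qed

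\end{document}
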